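# The homotopy type of refined open Bruhat cells in real Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the refined open Bruhat cell in the real Grassmannian $G(k,n)$ is homotopy equivalent to an explicit complex projective variety, and we decompose its integral homology. For coprime $k$ and $n$ all components are simply connected, the homology is free and concentrated in even degrees, and the Poincaré polynomial is a sum over self-conjugate core partitions. For $G(4,8)$ some components are homotopy equivalent to a torus.

## 0. Introduction

Let $X(k,n)$ be the set of $k$-planes in $\mathbb R^n$ whose $n$ cyclically consecutive Plücker coordinates are nonzero. Gekhtman, Shapiro and Vainshtein [GSV] call it the *refined open Bruhat cell*; it is also the real part of the top open positroid variety. They identified the components of a real cluster manifold with the orbits of a group of transvections over $\mathbb F_2$, and deduced that $X(k,n)$ has $3\cdot2^{n-1}$ components when $k,n-k\ge4$. This method uses only strata of codimension at most one, and does not describe the components themselves.

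Our first result determines the whole homotopy type, for all $k$ and $n$. Put $m=n-k$. We show that $X(k,n)$ is homotopy equivalent to a projective variety of self-dual modules over the curve $\lambda^k=z^m$ (Theorem 3.4). For $n=2k$ this covers the open double Bruhat cell of $GL_k(\mathbb R)$, which is isomorphic to $X(k,2k)$.

Our second result expresses $H_*(X(k,n);\mathbb Z)$ through the homology of explicit smooth subvarieties of flag varieties (Theorem 4.1). For coprime $k$ and $n$ these are points, and we obtain a formula for every Betti number (Theorem 4.2). The Betti numbers add up to
$$2^{n-1}\binom{\lfloor k/2\rfloor+\lfloor m/2\rfloor}{\lfloor k/2\rfloor}.$$
Without coprimality odd homology can occur, and we do not give a closed formula for the Betti numbers. We do not treat arbitrary cluster manifolds.

The counting method of [GSV] goes back to [SSV, Z]. Beyond $H_0$, Alves and Saldanha [AS] built CW models for intersections of two real Bruhat cells and found noncontractible components. Liu and Liu [LL] compute the real cohomology of a class of acyclic cluster varieties by a cellular complex; the cluster algebras of most Grassmannians are not acyclic. The cohomology of the *complex* positroid variety was related to $q,t$-Catalan numbers by Galashin and Lam [GL]. We know of no earlier computation of the higher homology of $X(k,n)$ for general $k,n$.

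The proof is a real form of the wild nonabelian Hodge correspondence [Sa, BB], followed by Hitchin's scaling of the Higgs field [Hi]. Points of $X(k,n)$ are known to be Stokes data [STWZ, DH]. Dumas and Wolf [DW] related convex polygons in $\mathbb{RP}^2$ to harmonic maps of the plane. Complex counterparts of our Higgs moduli space, and their relation to affine Springer fibers, appear in [FN, BBMY]. We need a homeomorphism that allows varying residues and reducible objects, so we prove the required correspondence here.

Section 1 introduces the lattices. Section 2 attaches harmonic maps to points of $X(k,n)$. Section 3 matches the two descriptions, and Section 4 computes the homology.

## 1. Self-dual lattices

**1.1. The variety $S_\varepsilon$.** Throughout, $2\le k<n$ and
$$m=n-k,\qquad d=\gcd(k,n),\qquad \mu=m/k,\qquad \zeta=e^{2\pi i/k},\qquad \delta=(km-n+d)/2 .$$

A point of $X=X(k,n)$ is an $n$-periodic sequence $v=(v_j)$ in a $k$-dimensional real space $V$, taken up to isomorphism, in which any $k$ consecutive vectors form a basis. Write
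$$v_{j+k}\equiv\kappa_jv_j \pmod{v_{j+1},\dots,v_{j+k-1}},\qquad \varepsilon_j=\operatorname{sign}\kappa_j .$$
This splits $X$ into open and closed subsets $X_\varepsilon$, indexed by $n$-periodic sign sequences. The group $T=\mathbb R_{>0}^n$ acts on each of them by rescaling the vectors.

Fix $\varepsilon$. Let $\mathcal E$ consist of the sequences $f=(f_j)_{j\in\mathbb Z}$ of finite linear combinations of real powers of $z$, viewed as functions on the universal cover of $\mathbb C^*$, such that
$$f_{j+k}=\varepsilon_jf_j,\qquad f_{j+n}(e^{2\pi i}z)=f_j(z).\tag{1.1}$$
We grade $\mathcal E$ by $\deg z=1$. The shift $\sigma:(c_j)\mapsto(c_{j+n})$ acts as a signed permutation on the $k$-dimensional space $\{c_{j+k}=\varepsilon_jc_j\}$, and $\mathcal E_p$ is $z^p$ times its $e^{-2\pi ip}$-eigenspace. Hence $\mathcal E$ is free of rank $k$ over $\mathbb C[z^{\pm1}]$, and
$$(f,g)=\sum_{j=1}^kf_jg_j$$
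is a perfect symmetric form on it. Multiplication of $f_j$ by $\lambda_j=\zeta^{-j}z^\mu$ defines a self-adjoint operator $\gamma$ with $\gamma^k=z^m$.

A *lattice* is a free $\mathbb C[z]$-submodule of rank $k$. It is *self-dual* if the Gram matrix of a basis lies in $GL_k(\mathbb C[z])$. Put
$$S_\varepsilon=\{\text{self-dual lattices } M\subset\mathcal E:\ \gamma M\subset M\}.$$
This is an affine Springer fiber for the orthogonal group acting on symmetric matrices.

Let $\mathfrak a$ be the algebra of multiplication operators $(a_j)$ with $a_{j+k}=a_j$ and $a_{j+n}(e^{2\pi i}z)=a_j(z)$. It is a product of $d$ copies of $\mathbb C[z^{\pm d/k}]$. Put $\mathcal O=\mathfrak a_{\ge0}$.

**Lemma 1.1.** *$S_\varepsilon$ is a projective variety, possibly reducible or empty.*

*Proof.* Choose $N$ with $z^N\mathcal O\subset\mathbb C[z,\gamma]$. For $M\in S_\varepsilon$ put $M'=\mathcal OM$. Then $z^NM'\subset M\subset M'$, so the dual lattice satisfies $z^{2N}M'\subset M'^\vee\subset M'$. An $\mathcal O$-lattice is determined by its lowest degrees in the $d$ summands of $\mathcal E$, and these inclusions bound those degrees. So all $M$ lie between two fixed lattices, and $S_\varepsilon$ is closed in a finite-dimensional Grassmannian. ∎

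**1.2. Graded lattices.** Write $\mathfrak g=\operatorname{End}\mathcal E=\mathfrak k\oplus\mathfrak p$, with $\mathfrak k$ the skew-adjoint and $\mathfrak p$ the self-adjoint operators. The differences of distinct $\lambda_j$ are invertible. Hence $\operatorname{ad}\gamma$ is injective on $\mathfrak k$, and $\mathfrak p=\mathfrak a\oplus[\gamma,\mathfrak k]$, orthogonally for the trace form.

A graded self-dual lattice $M_0$ has a homogeneous basis with constant Gram matrix. Indeed, if $G$ is the Gram matrix of a homogeneous basis, then $G(0)^{-1}G=1+N$ with $N$ of degree zero and divisible by $z$. So $N$ is nilpotent, and we change the basis by $(1+N)^{-1/2}$.

In such a basis $\mathfrak g=\mathfrak g^+\oplus\mathfrak g^-$, where $\mathfrak g^+=\operatorname{End}M_0$ consists of polynomial matrices and $\mathfrak g^-$ involves only negative powers of $z$. The spaces $\mathfrak k$ and $\mathfrak p$ split accordingly, and $x^-$ denotes the component in $\mathfrak g^-$. Elements of $\mathfrak g^+_{<0}$ are nilpotent, since the degrees in $M_0$ are bounded below.

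**Lemma 1.2.** *For graded $M_0\in S_\varepsilon$, the map*
$$L:\mathfrak k^-\oplus\mathfrak a_{\le-1}\to\mathfrak p^-,\qquad L(\nu,a)=([\gamma,\nu]+a)^-,$$
*is surjective, and its kernel has dimension $\delta$.*

*Proof.* The form $\operatorname{Res}\operatorname{tr}(xy)\,dz$ pairs $\mathfrak p_p$ perfectly with $\mathfrak p_{-1-p}$, and $\mathfrak p^+$ is its own annihilator. If $L$ is not onto, some homogeneous $x\neq0$ annihilates $\mathfrak p^+$, $[\gamma,\mathfrak k]$ and $\mathfrak a_{\le-1}$. Then $x\in\mathfrak p^+\cap\mathfrak a_{<0}$ is both nilpotent and diagonal, a contradiction.

The modules $\mathfrak a^+=\mathfrak a\cap\mathfrak p^+$ and $\mathfrak m^+=[\gamma,\mathfrak k]\cap\mathfrak p^+$ are orthogonal complements in the unimodular $\mathbb C[z]$-module $\mathfrak p^+$. So their discriminants have the same order at $z=0$, and the projection of $\mathfrak p^+$ to $\mathfrak a$ is $(\mathfrak a^+)^\vee$. The map $(\nu,a)\mapsto a$ gives an exact sequence
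$$0\to\mathfrak m^+/[\gamma,\mathfrak k^+]\to\ker L\to(\mathfrak a^+)^\vee\cap\mathfrak a_{\le-1}\to0 .$$
Let $\ell$ be the dimension of the first term and $e=\dim\mathcal O/\mathfrak a^+$. Since $\mathcal O^\vee=\mathfrak a_{>-1}$, the last term has dimension $e$.

The discriminant of $\mathcal O$ has order $k-d$, so that of $[\gamma,\mathfrak k^+]$ has order $k-d+2e+2\ell$. Up to a constant, the latter discriminant equals
$$\det\big((\operatorname{ad}\gamma)^2|_{\mathfrak k^+}\big)=\prod_{1\le i<j\le k}(\lambda_i-\lambda_j)^2,$$
which has order $m(k-1)$. Therefore $\ell+e=\delta$. ∎

**1.3. Higgs lattices.** Define $\widehat{\mathcal E}$ and $\widehat{\mathfrak a}$ like $\mathcal E$ and $\mathfrak a$, allowing series in decreasing powers of $z$ that converge near $\infty$. Let $\mathcal H_\varepsilon$ be the set of pairs $x=(M,\varphi)$, where $M\subset\widehat{\mathcal E}$ is a self-dual lattice, $\varphi\in\gamma+\widehat{\mathfrak a}_{\le-1}$ and $\varphi M\subset M$. The eigenvalues of $\varphi$ are
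$$\varphi_j=\lambda_j+\rho_j/z+O(z^{-1-1/k}),$$
where $\rho_j$ depends only on $j\bmod d$. As $\operatorname{tr}\varphi$ is a polynomial, $\beta(x)=2\operatorname{Re}\rho$ lies in the space $\mathbb R^d_0$ of vectors with zero sum.

The group $\mathbb R_{>0}$ acts by $t\cdot(M,\varphi)=(M(z/t),\,t^\mu\varphi(z/t))$. Call a family in $\mathcal H_\varepsilon$ *continuous* if, locally in the parameter, there are $N$, $R$ and bases $f_a$ of $M$ such that $z^{-N}f_a$ and $z(\varphi-\gamma)$ vary continuously in the sup norm on $|z|>R$.

**Lemma 1.3.** (i) *The points of $\mathcal H_\varepsilon$ with $\varphi=\gamma$ are exactly the lattices in $S_\varepsilon$.*

(ii) *For every graded $M_0\in S_\varepsilon$ there is an injective continuous family $U\to\mathcal H_\varepsilon$, called a chart, where $U$ is a neighborhood of $0$ in $\mathbb C^\delta$ and $0\mapsto(M_0,\gamma)$. These charts can be chosen so that every $t\cdot x$ lies in one of them for small $t$, and tends to its origin as $t\to0$.*

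*Proof.* (i) In a basis of $M$, the operator $\gamma$ is a polynomial matrix with simple spectrum for $z\ne0$. Its unit eigenvectors are therefore algebraic functions with no singularities on the universal cover of $\mathbb C^*$. The components of $f\in M$ are its products with these vectors, so $M\subset\mathcal E$.

(ii) Complete $\mathfrak g$ in the $\ell^1$-norm of Laurent coefficients, and consider the equation
$$\big(e^{-\nu}(\gamma+a)e^\nu\big)^-=0,\qquad \nu\in\mathfrak k^-,\ a\in\mathfrak a_{\le-1}.$$
Its linearization is $L$. In sufficiently negative degrees $L$ is bijective and commutes with multiplication by $z^{-1}$. So the completed $L$ is still surjective with kernel of dimension $\delta$, and the small solutions form a complex manifold of dimension $\delta$.

For a solution, $e^{-\nu}(\gamma+a)e^\nu$ is holomorphic in the unit disc and meromorphic outside it, including at $\infty$. It is thus a polynomial, and $(e^\nu M_0,\gamma+a)\in\mathcal H_\varepsilon$. If $e^\nu M_0=e^{\nu'}M_0$, then $e^{-\nu'}e^\nu$ is a polynomial of the form $1+O(z^{-1})$, so $\nu=\nu'$. This gives the chart.

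Now take any $(M,\varphi)$. The degrees of elements of $M$ are bounded below, as one sees by pairing with a basis. Their highest terms span a graded $\gamma$-stable lattice $M_0$, and lifts of a homogeneous basis of $M_0$ form a basis of $M$. Comparison of Gram determinants shows that $M_0$ is self-dual.

Thus $M=uM_0$, where $u-1$ has negative degree. Since $u^*u\in1+\mathfrak g^+_{<0}$, we may replace $u$ by $u(u^*u)^{-1/2}$ and assume that $u$ is orthogonal. As $t\to0$, the rescaled $u$ tends to $1$ and the rescaled $\varphi$ tends to $\gamma$ in the $\ell^1$-norm. By the inverse function theorem the rescaled $u$ equals $e^\nu e^\eta$, with small $\nu$ and $\eta$ in the completions of $\mathfrak k^-$ and $\mathfrak k^+$. As above, $e^{\pm\eta}$ are polynomials. Hence the rescaled lattice is $e^\nu M_0$. ∎

## 2. Harmonic maps asymptotic to a polygon

**2.1. The toric action.** For $A\subset\mathbb Z/d$, let $V_A$ be the span of the $v_j$ with $j\bmod d\in A$. Then $\dim V_A\ge k|A|/d$, and we call $A$ *tight* if equality holds. For $\beta\in\mathbb R^d_0$ put $\beta(A)=\sum_{a\in A}\beta_a$.

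We call $(v,\beta)$ *polystable* if $\beta(A)\le0$ for every tight $A$, with equality only when the complement of $A$ is tight too.

Let $\pi_I$ be the Plücker coordinates of $v$, and $\pi_1,\dots,\pi_n$ the cyclically consecutive ones. Let $1_I\in\mathbb R^n$ be the indicator of $I$. Put
$$w_I=1_I-\tfrac kn(1,\dots,1),\qquad b_I=\frac{\pi_I^2}{|\pi_1\cdots\pi_n|^{2/n}},\qquad \Psi(v)=\sum_Ib_I(v)\,w_I\in\mathbb R^n_0 .$$
For $y\in\mathbb R^n_0$, let $\bar y\in\mathbb R^d_0$ be its sums over the residue classes modulo $d$.

**Lemma 2.1.** (i) *$\Psi$ maps the orbit $Tv\subset X$ bijectively onto $\{y:(v,\bar y)\text{ is polystable}\}$.*

(ii) *If $v^i\to v$, $u^i\in Tv^i$, $u\in Tv$ and $\Psi(u^i)\to\Psi(u)$, then $u^i\to u$.*

*Proof.* (i) The element $e^t\in T$ multiplies $b_I$ by $e^{2\langle t,w_I\rangle}$. By [F, §4.2], $\Psi$ maps $Tv$ bijectively onto the relative interior of the cone spanned by the $w_I$ with $\pi_I\neq0$. This is the tangent cone of the matroid polytope of $v$ at $\frac kn(1,\dots,1)$, the average of the cyclic bases.

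By Edmonds' theorem [E], this polytope is cut out in its hyperplane by the inequalities $\sum_{j\in J}x_j\le\operatorname{rank}J$. Such an inequality is an equality at our point only if every cyclic interval of length $k$ meets $J$ in $\operatorname{rank}J$ elements. Then $J+k=J$, so these $J$ are precisely the preimages of tight sets. The inequality is an equality on the whole polytope exactly when $\operatorname{rank}J+\operatorname{rank}J^c=k$. This proves (i).

(ii) We may assume $u=v$. Write $u^i=e^{t_i}v^i$ and $c^i=b(u^i)-b(v^i)$, so that $\sum_Ic^i_Iw_I\to0$. If $c^i\not\to0$, a subsequence of $c^i/|c^i|$ converges to some $c\ne0$ with $\sum c_Iw_I=0$. For large $i$, every nonzero $c_I$ has the same sign as $\langle t_i,w_I\rangle$. Then $\sum c_I\langle t_i,w_I\rangle>0$, a contradiction. So $b(u^i)\to b(v)$. Since $T$ preserves the signs of the $\pi_I$, we get $u^i\to v$. ∎

**2.2. Existence and uniqueness.** Write $z=re^{i\theta}$, and put
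$$Q_j=\tfrac{2k}n\zeta^{-j}z^{n/k},\qquad \theta_j=2\pi j/n,\qquad I_j=\{|\theta-\theta_j|\le\pi k/n\}.$$
Then $Q_j'=2\lambda_j$ and $\operatorname{Re}Q_j=\frac{2k}nr^{n/k}\cos\frac nk(\theta-\theta_j)$. Among the $k$ functions $\operatorname{Re}Q_l$, the function $\operatorname{Re}Q_j$ is strictly the largest at $\theta_j$ and strictly the smallest at the ends of $I_j$. The sectors $\Sigma_i=I_{i+1}\cap\dots\cap I_{i+k}$ cover all directions. *Exponentially small* will mean $O(\exp(-cr^{n/k}))$ for some $c>0$.

Let $\operatorname{Met}(V)$ be the symmetric space of Euclidean metrics on $V$. A map $h:\mathbb C\to\operatorname{Met}(V)$ is *asymptotic to* $(v,\beta)$ if, in each $\Sigma_i\cap\{r\ge1\}$, it stays at bounded distance from the metric in which $v_{i+1},\dots,v_{i+k}$ are orthogonal and
$$|v_j|=e^{-\operatorname{Re}Q_j}\,r^{-\beta_j}.\tag{2.1}$$
This condition depends only on the orbit $Tv$. Near the common ray of $I_j$ and $I_{j+k}$, the vectors $v_{j+1},\dots,v_{j+k-1}$ are exponentially shorter than $v_j$. So the condition persists in slightly larger sectors.

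We use two standard facts on harmonic maps into a Hadamard manifold. The Dirichlet problem on a disc has a unique solution [Ha]. If the unit disc is mapped into a ball of radius $\ell$, the gradient at the center is at most $C\ell$ [C].

For two harmonic maps $h$ and $h'=h(s\,\cdot,\cdot)$ into $\operatorname{Met}(V)$, direct computation gives $\Delta\operatorname{tr}s=|ds\cdot s^{-1/2}|_h^2$. Bounded subharmonic functions on $\mathbb C$ are constant, so

$$\text{if $h,h'$ are harmonic on $\mathbb C$ and at bounded distance, then $s$ is constant.}\tag{2.2}$$

**Proposition 2.2.** *A harmonic map asymptotic to $(v,\beta)$ exists if and only if $(v,\beta)$ is polystable. Two such maps differ by an element $g\in GL(V)$ with $gv_j\in\mathbb R_{>0}v_j$ for all $j$.*

*Proof.* For uniqueness take $g=s^{1/2}$ in (2.2). It has positive eigenvalues and changes norms by a bounded factor. So it preserves $\mathbb Rv_j$, which is the line of fastest decay along the ray $\theta_j$.

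For a subspace $W\subset V$, let $|W|_h$ be the norm of a fixed volume element of $W$. The function $\log|W|$ is convex and Lipschitz on $\operatorname{Met}(V)$. Its Hessian vanishes on a tangent vector exactly when that vector does not move $W^\perp$. If $A$ is tight, then by (2.1)
$$\log|V_A|_h=\operatorname{Re}P_A-\tfrac kd\beta(A)\log r+O(1),\tag{2.3}$$
where $P_A$, a sum of some of the $-Q_j$, is single-valued and hence a polynomial.

*Necessity.* If $h$ is harmonic, (2.3) is subharmonic, so $\beta(A)\le0$. If $\beta(A)=0$, it is harmonic, so $V_A^\perp$ is independent of $z$. The components of $v_j$ in $V_A$ and $V_A^\perp$ are then no longer than $v_j$, so both are multiples of $v_j$. For $j\bmod d\notin A$ we have $v_j\notin V_A$, whence $v_j\in V_A^\perp$. Thus the complement of $A$ is tight.

The proof of sufficiency adapts the usual stability argument (cf. [Si]) and has three steps.

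*Step 1: an approximate solution.* Multiply the right side of (2.1) by $\exp(\alpha_j(\theta-\theta_j)+a_j)$. Choose $\alpha$ to be $d$-periodic and $a$ to be $n$-periodic, with
$$a_{j+k}-a_j=\log|\kappa_j|+2\pi k\alpha_j/n .$$
This is possible by choosing $\alpha$ so that the right side sums to zero over each class modulo $d$. We obtain harmonic maps on the enlarged sectors. On overlaps they have equal determinants and differ, together with their derivatives, by exponentially small terms. Gluing them gives a smooth map $h_0$ asymptotic to $(v,\beta)$, with exponentially small tension field $\tau$.

Decompose $V$ into *blocks* $V_A$, where $A$ runs through the minimal nonempty tight sets with tight complement. These are the connected components of the matroid of $v$, and they satisfy $\beta(A)=0$. We can take $h_0$ block diagonal, with $\log|V_A|_{h_0}$ harmonic on all of $\mathbb C$ for each block.

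*Step 2: degrees.* Put
$$\deg W=\lim_{R\to\infty}\int_{|z|<R}\Delta\log|W|_{h_0}.$$
The limit exists in $(-\infty,+\infty]$, since the integrand is at least $-C|\tau|$. We claim that $\deg W=0$ if $W$ is a sum of blocks, and $\deg W>0$ otherwise.

Suppose $\deg W$ is finite. We have $\log|W|_{h_0}=r^{n/k}g(\theta)+O(\log r)$. In each enlarged sector, $r^{n/k}g$ is the maximum of $-\sum_{j\in J}\operatorname{Re}Q_j$ over the sets $J$ indexing nonzero Plücker coordinates of $W$ in the basis $v_{i+1},\dots,v_{i+k}$. So $g''+(n/k)^2g\ge0$. Finiteness of the degree gives $\int g\,d\theta=0$, and therefore $r^{n/k}g$ is harmonic.

For generic $\theta$ the maximizing $J$ is unique: it records where the filtration of $V$ by growth induces jumps on $W$. By analyticity a maximizer stays a maximizer throughout the sector. Thus $J\subset\mathbb Z/k$ is independent of $\theta$. Going once around the circle gives $J+n=J$, so $J$ is the preimage of some $A\subset\mathbb Z/d$.

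If $j\in J$, then near $\theta_j$ the first step of the filtration lies in $W$, that is, $v_j\in W$. Comparing dimensions, we find that $W=V_A$ with $A$ tight. Now (2.3) gives $\deg W=-2\pi\frac kd\beta(A)$, and the claim follows from polystability.

*Step 3: exhaustion.* Let $h_R$ be harmonic on $|z|\le R$ and equal to $h_0$ on the boundary. By uniqueness it is block diagonal, with the same block determinants as $h_0$. The distance $f_R=\operatorname{dist}(h_R,h_0)$ satisfies $\Delta f_R\ge-|\tau|$. Put $N_R=\max_{|z|\le1}f_R$.

On $r\ge1$ there is a bounded radial function with Laplacian at least $|\tau|$. The maximum principle therefore gives $f_R\le N_R+C$. If $N_R$ is bounded along a sequence $R\to\infty$, the gradient estimate yields a limit at bounded distance from $h_0$, and we are done.

Suppose $N_R\to\infty$, and put $\ell_R=\operatorname{dist}(h_R,h_0(0))$. A subsequence of $\ell_R/N_R$ converges locally uniformly to a subharmonic function on $\mathbb C$ with maximum $1$, hence to the constant $1$. Since $\Delta\ell_R^2\ge2|dh_R|^2$ and $|dh_R|^2$ is subharmonic, we get $|dh_R|=o(N_R)$ on compact sets. After passing to a subsequence, $h_R(z)$ therefore converges locally uniformly to a single point $\xi$ at infinity.

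Consider a geodesic of length $\ell$ starting at $q$. Decompose a tangent vector $y$ at $q$ into eigenvectors $y_\alpha$ of the curvature operator along the geodesic, with eigenvalues $-\alpha^2$. Whatever the variation of the other endpoint, the second variation of length is at least
$$\sum\alpha\tanh(\alpha\ell)\,|y_\alpha|^2\ \ge\ \sum\alpha|y_\alpha|^2-|y|^2/\ell .$$
The last sum is the Hessian of the Busemann function of the prolonged geodesic. Hence $\Delta f_R\ge\Delta(B_\xi\circ h_0)-o(1)$ on compact sets, where $B_\xi$ is the Busemann function of $\xi$.

The total mass of $\Delta f_R$ is nonpositive, because $f_R\ge0$ vanishes on the boundary. It follows that for every $R_0$
$$\int_{|z|<R_0}\Delta(B_\xi\circ h_0)\le\int_{|z|>R_0}|\tau|.\tag{2.4}$$
On the other hand, $B_\xi=\sum a_l\log|W_l|+a\log|V|+\text{const}$, where the $W_l$ form the flag of $\xi$ and all $a_l>0$. The direction $\xi$ is nonzero and traceless on each block, so some $W_l$ is not a sum of blocks. By Step 2 the left side of (2.4) has a positive limit as $R_0\to\infty$. The right side tends to zero, a contradiction. ∎

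## 3. From lattices to polygons

**3.1. Harmonic metrics.** Let $E$ be a holomorphic bundle of rank $k$ on $\mathbb C$ with a nondegenerate symmetric form and a self-adjoint holomorphic endomorphism $\varphi$. A Hermitian metric $h$ is *compatible* if every fiber has a basis that is orthonormal for both $h$ and the form. It is *harmonic* if $\nabla=\nabla_h+\varphi\,dz+\varphi^*d\bar z$ is flat.

For a compatible harmonic metric, $\nabla$ preserves the real span of these bases. Thus $h$ becomes a harmonic map into $\operatorname{Met}(V)$, where $V$ is the space of real flat sections. Conversely, every harmonic map $\mathbb C\to\operatorname{Met}(V)$ arises in this way, with $\varphi=-\frac12h^{-1}\partial_zh$ (see [Hi, LM]).

Call $(E,\varphi)$ *admissible* if its eigenvalues satisfy $\varphi_j=\lambda_j(1+o(1))$ at infinity. They are then convergent Puiseux series. For large $r$ the eigenvectors $e_j$ with $(e_j,e_j)=1$ are defined up to sign. Declaring them orthonormal gives a compatible harmonic metric $h_\infty$ near infinity. A point of $\mathcal H_\varepsilon$ defines an admissible pair, with signs fixed by $(f,e_j)=f_j$.

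**Lemma 3.1.** *An admissible pair has a unique compatible harmonic metric $h=h_\infty(s\,\cdot,\cdot)$. Both $s-1$ and its derivatives are exponentially small. In a continuous family in $\mathcal H_\varepsilon$ these estimates are locally uniform, and $h$ varies continuously in $C^\infty_{\rm loc}$.*

*Proof.* Li and Mochizuki [LM, §1.2] prove that a compatible harmonic metric exists, on any Riemann surface, whenever $\varphi$ has simple spectrum at some point. The estimate is of the kind found in [LM, MS]; we prove it in order to obtain uniformity.

The operator $s$ is positive Hermitian and orthogonal. Let its eigenvalues be $s_1\ge\dots\ge s_k$, and suppose $s_l>1$. Then the span of the first $l$ eigenvectors is isotropic. No nonzero isotropic subspace is $\varphi$-invariant. By compactness, the off-diagonal blocks of the normal operator $\varphi$ with respect to this span have norm at least $cr^\mu$.

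Put $u=\operatorname{tr}s-k\ge0$. By [Si, Lemma 3.1],
$$\Delta u\ge c\,\big|[\varphi,s]s^{-1/2}\big|^2\ge c'r^{2\mu}N,\qquad N=\max_{s_l>1}\frac{(s_l-s_{l+1})^2}{s_{l+1}} .$$
Iterate the inequality $s_l\le s_{l+1}+\sqrt{Ns_{l+1}}$, starting from an eigenvalue that is at most $1$. This gives $u\le CN$ if $N\le1$, and $u\le CN^{1-2^{-k}}$ if $N\ge1$. Hence
$$\Delta u\ge cr^{2\mu}\big(u+u^{1+2^{-k}}\big).$$
The Keller–Osserman bound gives $u\le C$ for large $r$. The linear term, applied on discs of radius $r/2$, then shows that $u$ is exponentially small. Elliptic estimates on discs of radius $r^{-\mu}$ give the same for the derivatives of $s$.

For two compatible harmonic metrics, $\operatorname{tr}(h^{-1}h')-k$ is nonnegative, subharmonic and tends to $0$. So they coincide.

In a continuous family all the constants are locally uniform. On a fixed large disc, compare $h$ with the standard metric $h_1$ of a basis of $M$. By [Si, Lemma 3.1], $\Delta\log\operatorname{tr}(h_1^{-1}h)\ge-C$, and $\det h$ is fixed by compatibility. The bound on the boundary thus gives two-sided bounds inside. Elliptic estimates and uniqueness now give continuity. ∎

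**3.2. Recessive vectors.** The vectors $\tilde e_j=s^{-1/2}e_j$ form real orthonormal frames. Choose primitives $q_j$ of $2\operatorname{Re}(\varphi_j\,dz)$ with $q_{j+k}=q_j$. By Lemma 3.1, in such a frame
$$\nabla=d+\operatorname{diag}(dq_j)+B,$$
with $B$ exponentially small.

**Lemma 3.2.** *There are unique $v_j\in V$ such that $e^{q_j}v_j-\tilde e_j$ is exponentially small, uniformly for $\theta\in I_j$. They vary continuously in continuous families. Any $k$ consecutive ones form a basis, and $v_{j+k}\equiv\pm v_j$ modulo $v_{j+1},\dots,v_{j+k-1}$, with the same sign as in $e_{j+k}=\pm e_j$.*

*Proof.* We use Levinson's method. Fix a ray and put $E_l=q_l-q_j$. A section $e^{-q_j}y$ is flat along the ray if
$$y_l(r)=\delta_{lj}-\int_{r_l}^re^{E_l(t)-E_l(r)}(By)_l(t)\,dt .$$
Take $r_l$ to be a large constant if $\operatorname{Re}(Q_l-Q_j)>0$ on the ray, and $r_l=\infty$ otherwise. The kernel is bounded if $\operatorname{Re}(Q_l-Q_j)\neq0$, and is $\exp(o(t^{n/k}))$ otherwise. So the equation is a contraction, and $y-(\delta_{lj})$ is exponentially small.

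By Gronwall's inequality along circular arcs, such an estimate extends to a small sector around the ray. Thus every direction has a sector with a basis $u_l$, $l\bmod k$, satisfying the required estimate.

On the ray $\theta_j$ all the other solutions decay more slowly. This determines $v_j$ uniquely, and the integral equation shows that it is continuous in parameters.

The set of directions near which $v_j$ satisfies the estimate is open. Suppose it contains $[\theta_j,\theta_*)$ with $\theta_*\in I_j$, and write $v_j=\sum a_lu_l$ near $\theta_*$. Generic directions just before $\theta_*$ show that $a_j=1$, and that any other $a_l$ is nonzero only if $\operatorname{Re}(Q_l-Q_j)>0$ there.

For $0<l-j<k$, this function is a positive multiple of $\sin(\psi-\pi(l-j)/k)$, where $\psi=\frac nk(\theta-\theta_j)\in[0,\pi]$. Once positive, it stays strictly positive up to and including $\psi=\pi$. So the estimate holds near $\theta_*$. The other half of $I_j$ is treated in the same way. The last assertions follow by comparing leading terms in $\Sigma_i$ and on the common ray of $I_j$ and $I_{j+k}$. ∎

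For $x\in\mathcal H_\varepsilon$ we take $q_j=\operatorname{Re}(Q_j+2\rho_j\log z)+o(1)$. By (1.1), $v_{j+n}$ is a positive multiple of $v_j$. The periodic extension of $v_1,\dots,v_n$ is therefore a point $v(x)\in X_\varepsilon$, and $h$ is asymptotic to $(v(x),\beta(x))$.

**Proposition 3.3.** *The map $x\mapsto(Tv(x),\beta(x))$ is a bijection from $\mathcal H_\varepsilon$ onto the set of polystable pairs in $X_\varepsilon/T\times\mathbb R^d_0$.*

*Proof.* The image consists of polystable pairs by Proposition 2.2. If $x$ and $x'$ have the same image, that proposition gives an isomorphism of their harmonic bundles which preserves the rays $\mathbb R_{>0}v_j$. It matches the eigenvectors $e_j$, including their signs. It therefore matches the sections whose components have polynomial growth, and $x=x'$.

Now let $(v,\beta)$ be polystable, and let $h$ be a harmonic map asymptotic to it. We first show that the associated pair $(E,\varphi)$ is admissible. Take $z_i\to\infty$ with converging arguments, rescale by $z=z_i+w|z_i|^{-\mu}$, and normalize by isometries of $\operatorname{Met}(V)$.

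The model (2.1) converges to the diagonal metric with norms $\exp(-2\operatorname{Re}\omega_jw)$, where $\omega_j=\lim\lambda_j(z_i)|z_i|^{-\mu}$. By the gradient estimate, a subsequence of the rescaled maps $h$ converges to a harmonic map at bounded distance from this limit. By (2.2) the two limits differ by an isometry. So the eigenvalues of $|z_i|^{-\mu}\varphi(z_i)$ tend to the $\omega_j$, as required.

Lemma 3.2 now applies, and its vectors span the lines $\mathbb Rv_j$. Choose the signs of the $e_j$ so that these vectors are positive multiples of the $v_j$. Then $e_{j+k}=\varepsilon_je_j$ and $e_{j+n}(e^{2\pi i}z)=e_j(z)$.

Comparison with (2.1) gives $q_j=\operatorname{Re}Q_j+\beta_j\log r+O(1)$ throughout $I_j$. Hence $\varphi_j=\lambda_j+\rho_j/z+\dots$, with $2\operatorname{Re}\rho_j=\beta_j$. Extend $E$ to $\mathbb P^1$ using a basis of $\mathcal E$ at infinity. Its meromorphic sections with poles only at $\infty$ form a self-dual $\varphi$-stable lattice in $\widehat{\mathcal E}$. This is the required point of $\mathcal H_\varepsilon$. ∎

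**3.3. The homotopy type.**

**Theorem 3.4.** *For all $2\le k<n$ and every $\varepsilon$, the space $X_\varepsilon$ is homotopy equivalent to $S_\varepsilon$. Thus $X(k,n)\simeq\bigsqcup_\varepsilon S_\varepsilon$.*

*Proof.* Choose a splitting $\mathbb R^n_0=\mathbb R^d_0\times\mathbb R^{n-d}$ whose first projection is $y\mapsto\bar y$. Let $\Phi(x,u)$ be the point of $Tv(x)$ at which $\Psi=(\beta(x),u)$. By Lemma 2.1(i) and Proposition 3.3,
$$\Phi:\mathcal H_\varepsilon\times\mathbb R^{n-d}\to X_\varepsilon$$
is a bijection. By Lemmas 3.2 and 2.1(ii) it is continuous on continuous families.

The charts of Lemma 1.3 and their translates under $\mathbb R_{>0}$ cover $\mathcal H_\varepsilon$. For each such chart, $\Phi$ is a continuous injection of $U\times\mathbb R^{n-d}$ into a manifold of the same dimension $2\delta+n-d=km$. By invariance of domain it is an open embedding.

Give $\mathcal H_\varepsilon$ the topology induced by $x\mapsto\Phi(x,0)$. Then $\mathcal H_\varepsilon$ is a manifold, the charts are open embeddings, and $\Phi$ is a homeomorphism. Continuous families give continuous maps into $\mathcal H_\varepsilon$. In particular, the action of $\mathbb R_{>0}$ is continuous. So is the inclusion of the compact space $S_\varepsilon$, since the big cells of the affine Grassmannian provide continuous local bases.

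Let $\chi(x)$ be the coefficient vector of the polynomial $\det(\lambda-\varphi)-(\lambda^k-z^m)$. It is continuous, each coordinate is scaled by a positive power of $t$, and $\chi^{-1}(0)=S_\varepsilon$.

Take a compact neighborhood $N$ of $S_\varepsilon$. For $\eta<\min_{\partial N}|\chi|$, the set $N\cap\{|\chi|<\eta\}$ is open and is preserved by all $t\le1$. These sets form a basis of neighborhoods of $S_\varepsilon$, and by Lemma 1.3 every orbit enters each of them. Hence the flow, which preserves $S_\varepsilon$, carries any compact set into any neighborhood of $S_\varepsilon$.

Finally, $S_\varepsilon$ is a compact polyhedron in a manifold, so some neighborhood of it deforms into it relative to $S_\varepsilon$. All relative homotopy classes of $(\mathcal H_\varepsilon,S_\varepsilon)$ are therefore trivial, and the inclusion is a homotopy equivalence. ∎

## 4. The homology of refined Bruhat cells

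**4.1. Decomposition.** Let $F_\varepsilon\subset S_\varepsilon$ be the set of graded lattices. Its points are the collections of subspaces $M_p\subset\mathcal E_p$, zero for $p\ll0$, such that
$$zM_p\subset M_{p+1},\qquad \gamma M_p\subset M_{p+\mu},\qquad M_{-1-p}=M_p^\perp.\tag{4.1}$$
The degrees $p_1,\dots,p_k$ of a homogeneous basis are constant on each connected component $Z$ of $F_\varepsilon$. Let $\mathcal N(x)$ be the number of positive integers less than $x$, and put
$$c(Z)=\sum_{a<b}\mathcal N(p_a+p_b)-\sum_{a\le b}\mathcal N(p_a+p_b-\mu).\tag{4.2}$$

**Theorem 4.1.** *Every $Z$ is smooth and projective, and*
$$H_q(X(k,n);\mathbb Z)\cong\bigoplus_\varepsilon\ \bigoplus_{Z\subset F_\varepsilon}H_{q-2c(Z)}(Z;\mathbb Z).$$

*Proof.* We use the paving of Goresky, Kottwitz and MacPherson [GKM], recalling its construction in our case.

For a self-dual lattice $M$, let $M_0=\operatorname{in}M$ be spanned by the lowest terms of its elements. Repeat the argument of Lemma 1.3 in the completion at $z=0$. It shows that $M_0$ is self-dual and that $M=uM_0$, with $u$ orthogonal and $u-1$ of positive degree. Factoring $u$ degree by degree gives $M=e^\nu M_0$ for a unique $\nu\in\mathfrak k^-_{>0}$.

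Let $\mathcal P$ be the group of isometries with components of nonnegative degree only, and $K_0$ its degree zero part. The map $\operatorname{in}$ fibers the orbit $\mathcal PM_0$ over $K_0M_0$. By Witt's theorem, $K_0M_0$ is a finite union of products of ordinary and isotropic flag varieties.

By Lemma 1.2, $L:\mathfrak k^-_p\to\mathfrak p^-_{p+\mu}$ is onto for every $p\ge0$. For $p=0$ this says that $F_\varepsilon$ is cut out transversally in $K_0M_0$, so $Z$ is smooth and projective. For $p>0$, the equation $(e^{-\nu}\gamma e^\nu)^-=0$ in degree $p+\mu$ prescribes $L\nu_p$ in terms of the lower components of $\nu$.

Hence $C_Z=\{M\in S_\varepsilon:\operatorname{in}M\in Z\}$ is an iterated affine bundle over $Z$, of rank $\dim\mathfrak k^-_{>0}-\dim\mathfrak p^-_{>\mu}$. The form identifies $\mathfrak k^+$ with $\Lambda^2M_0$ and $\mathfrak p^+$ with $\operatorname{Sym}^2M_0$, so this rank is (4.2). Ordering the $\mathcal P$-orbits by dimension gives a filtration of $S_\varepsilon$ by closed subvarieties $S^i$, with successive differences the $C_Z$.

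The long exact sequences of this filtration split by the usual correspondence argument. Let $C_Z=S^i\setminus S^{i-1}$, and let $\Gamma\subset S^i\times Z$ be the closure of the graph of $C_Z\to Z$. The map
$$\alpha\mapsto \operatorname{pr}_{1*}\big([\Gamma]\cap \operatorname{pr}_2^*\operatorname{PD}(\alpha)\big)$$
sends $H_q(Z)$ to $H_{q+2c(Z)}(S^i)$. Its restriction to $C_Z$ is the pullback isomorphism onto the Borel–Moore homology of $C_Z$. This gives the splitting, and Theorem 3.4 completes the proof. ∎

**4.2. The coprime case.** Let $\mathcal A(k,m)$ be the collection of $k$-element sets $A\subset\mathbb Z+\frac{k-1}2$ whose elements are pairwise incongruent modulo $k$ and which satisfy
$$A=-A,\qquad A+m\subset A+k\mathbb Z_{\ge0}.$$
The sets $A+\frac k2+k\mathbb Z_{\ge0}$ are exactly the Maya diagrams of self-conjugate partitions that are both $k$-cores and $m$-cores. For coprime $k$ and $m$ there are $\binom{\lfloor k/2\rfloor+\lfloor m/2\rfloor}{\lfloor k/2\rfloor}$ of them [FMS]. With $a,b$ running over $A$, put
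$$c(A)=\sum_{a<b}\mathcal N\Big(\frac{a+b}k\Big)-\sum_{a\le b}\mathcal N\Big(\frac{a+b-m}k\Big).$$

**Theorem 4.2.** *Let $\gcd(k,n)=1$. Then $X(k,n)$ is homotopy equivalent to $2^{n-1}$ disjoint copies of a CW complex with one cell of dimension $2c(A)$ for each $A\in\mathcal A(k,m)$. In particular, all its components are simply connected, its homology is free, and its Poincaré polynomial is*
$$2^{n-1}\sum_{A\in\mathcal A(k,m)}t^{2c(A)}.$$

*Proof.* Here $\sigma$ is a signed $k$-cycle with $\sigma^k=\eta=\varepsilon_1\cdots\varepsilon_n$. So $\mathcal E_p$ is one-dimensional if $e^{-2\pi ikp}=\eta$, and zero otherwise. Up to changing the signs of the components $f_j$, the triple consisting of $\mathcal E$, its form and $\gamma$ depends only on $\eta$.

If $\eta=(-1)^k$, then $\dim\mathcal E_{-1/2}=1$ and (4.1) has no solutions, so $S_\varepsilon$ is empty. For the other $2^{n-1}$ sequences $\varepsilon$, the solutions of (4.1) correspond to the sets $A=\{kp_1,\dots,kp_k\}\in\mathcal A(k,m)$. Thus $S^i\setminus S^{i-1}$ is an affine space of dimension $c(A)$.

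Triangulate the pair $(S^i,S^{i-1})$ and take a regular neighborhood of $S^{i-1}$. Its complement is contractible. Its frontier has the homotopy type of the end of $\mathbb C^{c(A)}$, that is, of a sphere of dimension $2c(A)-1$. So, up to homotopy, $S^i$ is obtained from $S^{i-1}$ by attaching one cell of dimension $2c(A)$. ∎

**4.3. Examples.** For $G(3,10)$ the sets are $A=\{-a,0,a\}$ with $a=1,2,4,7$, and $c(A)=0,0,1,0$. So $X(3,10)$ has $1024$ contractible components and $512$ components homotopy equivalent to the $2$-sphere.

For $G(4,9)$ the sets are $A=\{\pm a/2,\pm b/2\}$. The pairs $(a,b)=(1,3),(1,5),(5,15)$ have $c=0$, and $(1,11),(3,7),(5,7)$ have $c=1$. The Poincaré polynomial is $2^8(3+3t^2)$, and its constant term is the number found in [GSV].

Now let $n=2k$. Then $\gamma=z\Lambda$ with $\Lambda=\operatorname{diag}(\zeta^{-j})$. The shift $\sigma$ is diagonal with entries $\varepsilon_j\varepsilon_{j+k}$, and each choice of $\sigma$ comes from $2^k$ sequences $\varepsilon$. Its $+1$-eigenspace occupies the integer degrees of $\mathcal E$, and its $-1$-eigenspace occupies the half-integer degrees. By (4.1) the latter eigenspace must have even dimension.

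For $k=4$, using the fact that $\Lambda$ has no nonzero invariant isotropic subspace, we find the following solutions of (4.1).

- If $\sigma=1$, then $M_{-2}=0$, and $M_{-1}$ is either zero or a point of the elliptic curve $(x,x)=(x,\Lambda x)=0$ in $\mathbb P^3$.
- If $\sigma$ has two entries $-1$, which happens in six ways, then $M_{-1}=M_{-3/2}=0$ and $M_{-1/2}$ is one of two isotropic lines.
- If $\sigma=-1$, then either $M_{-3/2}=0$ and $M_{-1/2}$ runs over the two rulings of a quadric, or $M_{-3/2}$ is one of the eight points $(x,x)=(x,\Lambda x)=(\Lambda x,\Lambda x)=0$.

In every case (4.2) gives $c(Z)=0$, so $S_\varepsilon=F_\varepsilon$. Similar intersections of quadrics occur in [CVX].

**Corollary 4.3.** *Of the $3\cdot2^7$ components of $X(4,8)$, exactly $336$ are contractible, $32$ are homotopy equivalent to the $2$-sphere, and $16$ are homotopy equivalent to the $2$-torus. In particular, simple connectivity and the vanishing of odd homology in Theorem 4.2 fail in general without coprimality.*

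*Remark.* For $k=3$ and $n=6$ the same computation gives five points for $\sigma=1$, and two points for each of the other three admissible $\sigma$. So $X(3,6)$ has $8\cdot11=88$ components, all contractible. The formula $3\cdot2^{n-1}$ for $G(3,n)$ in Proposition 3.10 of the arXiv version of [GSV] therefore needs the restriction $n\ge7$ that is stated in its introduction.

## References

[AS] E. Alves, N. C. Saldanha, *On the homotopy type of intersections of two real Bruhat cells*, arXiv:2012.11651.

[BB] O. Biquard, P. Boalch, *Wild non-abelian Hodge theory on curves*, Compos. Math. 140 (2004).

[BBMY] R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun, *Non-abelian Hodge moduli spaces and homogeneous affine Springer fibers*, preprint (2022).

[C] S.-Y. Cheng, *Liouville theorem for harmonic maps*, Proc. Sympos. Pure Math. 36 (1980).

[CVX] T.-H. Chen, K. Vilonen, T. Xue, *Hessenberg varieties, intersections of quadrics, and the Springer correspondence*, arXiv:1511.00617.

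[DH] J. Douçot, A. Hohl, *Combinatorics of the Fourier transform: Stokes data, Gale duality and frieze patterns*, arXiv:2608.17992.

[DW] D. Dumas, M. Wolf, *Polynomial cubic differentials and convex polygons in the projective plane*, Geom. Funct. Anal. 25 (2015).

[E] J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in: Combinatorial Structures and Their Applications, 1970.

[F] W. Fulton, *Introduction to Toric Varieties*, Princeton, 1993.

[FMS] B. Ford, H. Mai, L. Sze, *Self-conjugate simultaneous $p$- and $q$-core partitions and blocks of $A_n$*, J. Number Theory 129 (2009).

[FN] L. Fredrickson, A. Neitzke, *From $S^1$-fixed points to $\mathcal W$-algebra representations*, preprint (2017).

[GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Purity of equivalued affine Springer fibers*, Represent. Theory 10 (2006).

[GL] P. Galashin, T. Lam, *Positroids, knots, and $q,t$-Catalan numbers*, Duke Math. J. 173 (2024).

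[GSV] M. Gekhtman, M. Shapiro, A. Vainshtein, *Cluster algebras and Poisson geometry*, arXiv:math/0208033.

[Ha] R. Hamilton, *Harmonic Maps of Manifolds with Boundary*, Lecture Notes in Math. 471, 1975.

[Hi] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).

[LL] H. Liu, T. Liu, *Algebraic vector bundles on cluster varieties*, arXiv:2610.12748.

[LM] Q. Li, T. Mochizuki, *Harmonic metrics of generically regular semisimple Higgs bundles on non-compact Riemann surfaces*, arXiv:2210.08215.

[MS] T. Mochizuki, S. Szabó, *Asymptotic behaviour of large-scale solutions of Hitchin's equations in higher rank*, preprint (2023).

[Sa] C. Sabbah, *Harmonic metrics and connections with irregular singularities*, Ann. Inst. Fourier 49 (1999).

[Si] C. Simpson, *Constructing variations of Hodge structure using Yang–Mills theory and applications to uniformization*, J. Amer. Math. Soc. 1 (1988).

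[SSV] B. Shapiro, M. Shapiro, A. Vainshtein, *Connected components in the intersection of two open opposite Schubert cells in $SL_n(\mathbb R)/B$*, Int. Math. Res. Not. (1997).

[STWZ] V. Shende, D. Treumann, H. Williams, E. Zaslow, *Cluster varieties from Legendrian knots*, Duke Math. J. 168 (2019).

[Z] A. Zelevinsky, *Connected components of real double Bruhat cells*, Int. Math. Res. Not. (2000).
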